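\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{subsection}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}

\title[Smith algebras and multiplicity free spaces]{Smith algebras and multiplicity free spaces:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent=0pt
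\parskip=4pt

\begin{abstract}
Let $(G,V)$ be a multiplicity free space and let $H$ be the kernel of the character of a non constant relative invariant polynomial. Using Schur's lemma and a finite difference argument, we present the algebra $D(V)^H$ of invariant differential operators as a quotient of a Smith algebra over its center. Rubenthaler stated this presentation for the derived group $G'$, when $V/\!/G'$ is one dimensional. We prove his statement whenever $(G'\times\C^*,V)$ is multiplicity free, in particular for all irreducible $V$, and we show that it is false in every other case.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\C$, with derived group $G'$, and let $V$ be a finite dimensional rational $G$-module. Write $\C[V]$ for the polynomials on $V$ and $D(V)$ for the differential operators with polynomial coefficients. Suppose that $(G,V)$ is multiplicity free and has a one dimensional quotient, so that $\C[V]^{G'}=\C[\Delta_0]$. Then $D(V)^{G'}$ contains the multiplication $X$ by $\Delta_0$, a dual operator $Y$ with constant coefficients, and the Euler operator $E$. When $\Delta_0$ is a non degenerate quadratic form, these operators give the classical action of $\mathfrak{sl}_2$. In general the part of $\mathcal U(\mathfrak{sl}_2)$ is played by the algebras of S.~P.~Smith \cite{Smith}. Levasseur \cite{Levasseur} showed this for the algebra of radial components. Rubenthaler treated the full algebra, first for spaces of commutative parabolic type \cite{Ru08} and then in general \cite{Ru09,Ru}. His main theorem (\cite{Ru}, Theorem 4.2.2) says that $D(V)^{G'}$ is generated over its center by $X,Y,E$, with defining relations
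$$[E,X]=d_0X,\qquad [E,Y]=-d_0Y,\qquad XY=u(E),\qquad YX=u(E+d_0).$$
Here $d_0=\deg\Delta_0$, and $u$ is a polynomial with central coefficients.

The proof in \cite{Ru}, which is the only general one known to us, rests on Knop's Harish-Chandra isomorphism and the little Weyl group \cite{Knop}. It also uses Bernstein-Sato polynomials and a Poincar\'e-Birkhoff-Witt theorem for Smith algebras over rings. The proof below needs none of these. It has two steps. Schur's lemma shows that a semi-invariant operator is divisible by the appropriate power of $X$ or $Y$. One can then define an operator $\nabla$ on $D(V)^G$ by $[D,X]=X\,\nabla D$. It lowers the order and acts on polynomials in $E$ as a finite difference, and this forces $D(V)^G$ to be a polynomial ring in $E$ over $\ker\nabla$.

The statement itself needs a correction. \emph{As formulated in \cite{Ru}, the theorem is false for some reducible $V$}, among them one of the examples of that paper (see Example \ref{ex-counter}). We prove the following.

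-- The presentation always holds if $G'$ is replaced by the kernel $H$ of the character of $\Delta_0$. This is true for any non constant relative invariant polynomial on any multiplicity free space (Theorem \ref{th-H}).

-- For a space with a one dimensional quotient, it holds for $G'$ itself if and only if $(G'\times\C^*,V)$ is multiplicity free, where $\C^*$ acts by homotheties. This condition is automatic when $V$ is irreducible (Theorem \ref{th-derived}).

So the theorem of \cite{Ru} is proved here in every case in which it is true, and in a corrected form in the others. No classification is used. The numbers we quote from \cite{Ru} are those of the arXiv version of March 2011. The abstract of the journal version announces the same result, but we have not compared the two texts.

The paper is organized as follows.

Section 2 fixes the notation. We decompose $D(V)$ into blocks, following Howe and Umeda \cite{HU}, as is also done in \cite{Ru}.

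Section 3 contains the two steps above. Proposition \ref{prop-grading} is the version for $H$ of Proposition 3.1.6 of \cite{Ru}, a decomposition which \cite{Ru09} attributes to Levasseur (\cite{Levasseur}, Theorem 4.11). Proposition \ref{prop-key} corresponds to Theorem 3.2.6 of \cite{Ru}, and it is here that the Harish-Chandra isomorphism is avoided. The operator $1+\nabla$ is the inverse of Rubenthaler's automorphism $\tau$. Our argument is the finite difference form of the classical slice theorem for locally nilpotent derivations (see \cite{vdE}, Proposition 1.3.21, and \cite{Bavula-slice}).

Section 4 deduces the presentation by comparing a spanning set with a basis, as in \cite{Ru}. It ends with the passage from $H$ to $G'$ and with the counterexample.

\section{Multiplicity free spaces and relative invariants}

\subsection{Notation and basic facts}\hfill

We identify the symmetric algebra $S(V)$ with the constant coefficient operators, and we write $\C[V]^n$ and $S^n(V)$ for the components of degree $n$. We use three standard facts.

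$a)$ Multiplication $\C[V]\otimes S(V)\to D(V)$ is an isomorphism of $G$-modules.

$b)$ The $G$-invariant pairing $(f,\varphi)\mapsto (f\varphi)(0)$ identifies $S^n(V)$ with the dual of $\C[V]^n$.

$c)$ $D(V)$ has no zero divisors. If $\varphi\in\C[V]$ and $D\in D(V)$ are non zero, then $\varphi D$ has the same order as $D$, and $[D,\varphi]$ has smaller order (the zero operator has order $-\infty$).

Throughout the paper $(G,V)$ is \emph{multiplicity free} ($MF$), which means that $\C[V]$ is a direct sum of pairwise non isomorphic simple $G$-modules. These summands are the only simple submodules of $\C[V]$, and they are homogeneous. We denote them by the letters $M,N$. By $b)$, $S(V)$ is the direct sum of their duals $M^*$, so it is without multiplicities too. Writing $NM^*$ for the span of the products $\varphi f$ with $\varphi\in N$ and $f\in M^*$, we get from $a)$
\begin{equation}\label{eq-blocks}
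D(V)=\bigoplus_{M,N}NM^*,\qquad NM^*\simeq\Hom(M,N)\ \text{ as $G$-modules}.
\end{equation}
The algebra $\cT_0=D(V)^G$ contains the Euler operator $E$. It acts faithfully on $\C[V]$, and by scalars on each $M$. Hence it is commutative.

\subsection{Relative invariants}\hfill

Fix a non constant polynomial $\Delta_0$ such that $g.\Delta_0=\chi(g)\Delta_0$ for a character $\chi$ of $G$. The line $\C\Delta_0$ is one of the modules $M$, so $\Delta_0$ is homogeneous, of degree $d_0\geq1$. As the trivial module occurs only in the constants, $\chi\neq1$. Since $G$ is connected, $\chi$ identifies $G/H$ with $\C^*$, where
$$H=\ker\chi\supset G'.$$
Let $X$ be the multiplication by $\Delta_0$, and let $Y\in(\C\Delta_0)^*\subset S^{d_0}(V)$ be normalized by $Y(\Delta_0)=1$. Then
$$g.X=\chi(g)X,\qquad g.Y=\chi(g)^{-1}Y,\qquad [E,X]=d_0X,\qquad [E,Y]=-d_0Y.$$
Let $\cO=\{v\in V\mid\Delta_0(v)\neq0\}$. The algebra $D(\cO)$ consists of the differential operators with coefficients in $\C[V][\Delta_0^{-1}]$. Clearing denominators gives
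\begin{equation}\label{eq-loc}
D(\cO)^K=\bigcup_{q\geq0}X^{-q}D(V)^K\qquad\text{for $K=H$ and for $K=G'$}.
\end{equation}

\begin{definition}[\cite{Levasseur}]\label{def-qd1}
The $MF$ space $(G,V)$ has a one dimensional quotient if $\C[V]^{G'}=\C[\Delta_0]$ for a homogeneous polynomial $\Delta_0$ which is not $G$-invariant.
\end{definition}

Such a $\Delta_0$ spans the $G'$-invariants of degree $d_0$, so it is a relative invariant and the notation above applies. It is also irreducible. Indeed $G'$ is connected and has no non trivial character, so it fixes each irreducible factor of $\Delta_0$, and these factors therefore lie in $\C[\Delta_0]$. We shall not assume a one dimensional quotient before section \ref{ss-derived}.

\section{Algebras of differential operators}

\subsection{The grading}\hfill

For $p\in\Z$ let $\cD_p$ be the space of all $D\in D(V)$ such that $g.D=\chi(g)^pD$ for every $g\in G$. Thus $\cD_0=\cT_0$. As $G/H\simeq\C^*$, we have $D(V)^H=\bigoplus_{p\in\Z}\cD_p$.

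\begin{prop}\label{prop-grading}
For $p\geq0$ we have $\cD_p=X^p\cT_0$ and $\cD_{-p}=\cT_0Y^p$.
\end{prop}

\begin{proof}
The inclusions $\supset$ are clear. Each of $\cD_p$ and $\cD_{-p}$ is the sum of its intersections with the blocks \eqref{eq-blocks}.

If $\cD_p\cap NM^*\neq0$, Schur's lemma gives $N\simeq M\otimes\chi^p\simeq\Delta_0^pM$. As $\C[V]$ has no multiplicities, $N=\Delta_0^pM$.

If $\cD_{-p}\cap NM^*\neq0$, it gives $M^*\simeq N^*\otimes\chi^{-p}\simeq N^*Y^p$. As $S(V)$ has no multiplicities, $M^*=N^*Y^p$.

So every $D\in\cD_p$ has the form $X^pD'$, and every $D\in\cD_{-p}$ has the form $D'Y^p$, with $D'\in D(V)$. Applying $g\in G$ and cancelling $X^p$ or $Y^p$, we find $g.D'=D'$.
\end{proof}

Since $E$ commutes with $\cT_0$, it follows that for every $p\in\Z$
\begin{equation}\label{eq-degree}
\cD_p=\{D\in D(V)^H\mid [E,D]=pd_0D\}.
\end{equation}

\subsection{A difference operator and the center}\hfill

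Let $\cZ$ be the subalgebra of $\cT_0$ formed by the elements which commute with $X$. From $EX=X(E+d_0)$ we get
\begin{equation}\label{eq-shift}
P(E)X=XP(E+d_0)\qquad(P\in\cZ[t]).
\end{equation}

\begin{prop}\label{prop-key}
The map $P\mapsto P(E)$ is an isomorphism of $\cZ[t]$ onto $\cT_0$.
\end{prop}

\begin{proof}
If $D\in\cT_0$, then $[D,X]\in\cD_1=X\cT_0$. So there is a unique $\nabla D\in\cT_0$ with
$$[D,X]=X\,\nabla D.$$
The linear map $\nabla$ has kernel $\cZ$. It lowers the order, by fact $c)$, so each element of $\cT_0$ is killed by some power of $\nabla$. By \eqref{eq-shift} we have $\nabla(P(E))=P(E+d_0)-P(E)$ for $P\in\cZ[t]$. Hence
\begin{equation}\label{eq-leading}
\nabla^n\big(zE^n+z_{n-1}E^{n-1}+\dots+z_0\big)=n!\,d_0^{\,n}\,z\qquad(z,z_i\in\cZ).
\end{equation}
This proves injectivity. For surjectivity we show by induction on $n$ that $\ker\nabla^n\subset\cZ[E]$, the case $n=0$ being trivial. If $\nabla^{n+1}D=0$, then $z=\nabla^nD$ lies in $\cZ$, and $D-zE^n/(n!\,d_0^{\,n})$ lies in $\ker\nabla^n$ by \eqref{eq-leading}.
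\end{proof}

\begin{prop}\label{prop-center}
$\cZ$ is the center of $D(V)^H$, and also of $D(\cO)^H$.
\end{prop}

\begin{proof}
An element $z\in\cZ$ commutes with $X$ and with $\cT_0$. As $XY\in\cT_0$, we have $XzY=zXY=XYz$, whence $zY=Yz$. By Proposition \ref{prop-grading} and \eqref{eq-loc}, $z$ is central in both algebras.

Conversely let $D$ be central in one of them, and choose $q\geq0$ with $X^qD\in D(V)^H$. Since $[E,D]=0$, \eqref{eq-degree} gives $X^qD\in\cD_q=X^q\cT_0$. So $D\in\cT_0$, and $D$ commutes with $X$.
\end{proof}

Propositions \ref{prop-grading} and \ref{prop-key}, with the absence of zero divisors, now give:

\begin{cor}\label{cor-basis}
The operators $X^pE^k$ $(p,k\geq0)$ and $E^kY^p$ $(p\geq1,\ k\geq0)$ form a basis of $D(V)^H$ over $\cZ$.
\end{cor}

\section{The structure of $D(V)^H$ and of $D(V)^{G'}$}

\subsection{Smith algebras}\hfill

\begin{definition}[\cite{Smith} for ${\bf A}=\C$; \cite{Ru}]
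Let ${\bf A}$ be a commutative $\C$-algebra, let $f,u\in{\bf A}[t]$, and let $n\geq1$ be an integer. Consider ${\bf A}$-algebras with generators $x,y,e$ and relations $[e,x]=nx$, $[e,y]=-ny$.

$1)$ Adding the relation $[y,x]=f(e)$ defines the Smith algebra $S({\bf A},f,n)$.

$2)$ Adding instead the relations $xy=u(e)$ and $yx=u(e+n)$ defines $U({\bf A},u,n)$.
\end{definition}

The second algebra is a generalized Weyl algebra in the sense of Bavula \cite{Bavula-GWA}. Take $f(t)=u(t+n)-u(t)$ and set $\Omega_1=xy-u(e)$. Modulo $\Omega_1$, the relation $[y,x]=f(e)$ reads $yx=u(e+n)$. Therefore
\begin{equation}\label{eq-smith}
U({\bf A},u,n)=S({\bf A},f,n)/(\Omega_1).
\end{equation}

\begin{lemma}\label{lemma-span}
The elements $x^pe^k$ $(p,k\geq0)$ and $e^ky^p$ $(p\geq1,\ k\geq0)$ span $U({\bf A},u,n)$ over ${\bf A}$.
\end{lemma}

\begin{proof}
For $P\in{\bf A}[t]$ we have $P(e)x=xP(e+n)$ and $P(e)y=yP(e-n)$. So polynomials in $e$ can be moved across $x$ and $y$ in either direction. In a word containing both $x$ and $y$, we can thus make two of these letters adjacent, and replace $xy$ or $yx$ by a polynomial in $e$. We repeat this until at most one of the two letters occurs.
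\end{proof}

\subsection{Generators and relations for $D(V)^H$}\hfill

As $XY\in\cT_0$, Proposition \ref{prop-key} gives a unique $u_{XY}\in\cZ[t]$ with $XY=u_{XY}(E)$. Set $f_{XY}(t)=u_{XY}(t+d_0)-u_{XY}(t)$.

\begin{theorem}\label{th-H}
Let $(G,V)$ be a $MF$ space, let $\Delta_0$ be a non constant relative invariant polynomial, and let $H$ be the kernel of its character. Then $D(V)^H$ is the algebra $\cT_0[X,Y]$ generated by $\cT_0$, $X$ and $Y$. Its center $\cZ$ is also the center of $D(\cO)^H$, and $x\mapsto X$, $y\mapsto Y$, $e\mapsto E$ defines an isomorphism of $\cZ$-algebras
$$U(\cZ,u_{XY},d_0)=S(\cZ,f_{XY},d_0)/(\Omega_1)\ \xrightarrow{\ \sim\ }\ D(V)^H.$$
\end{theorem}

\begin{proof}
The first assertions are Propositions \ref{prop-grading} and \ref{prop-center}, and the equality on the left is \eqref{eq-smith}. By \eqref{eq-shift} we have $X(YX)=u_{XY}(E)X=Xu_{XY}(E+d_0)$, so $YX=u_{XY}(E+d_0)$. All four relations thus hold, and the homomorphism is well defined. It sends the spanning family of Lemma \ref{lemma-span} to the basis of Corollary \ref{cor-basis}. Hence it is bijective.
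\end{proof}

\subsection{The derived group}\label{ss-derived}\hfill

We can now decide when $H$ may be replaced by $G'$. Assertion $i)$ below is Theorem 4.2.2 of \cite{Ru}.

\begin{theorem}\label{th-derived}
Let $(G,V)$ be a $MF$ space with a one dimensional quotient, and let $\cZ'$ be the center of $D(\cO)^{G'}$. The following are equivalent.

$i)$ $\cZ'$ is the center of $D(V)^{G'}$, there is a unique $u\in\cZ'[t]$ with $XY=u(E)$, and $x\mapsto X$, $y\mapsto Y$, $e\mapsto E$ defines an isomorphism of $\cZ'$-algebras from $U(\cZ',u,d_0)$ onto $D(V)^{G'}$.

$ii)$ $(G'\times\C^*,V)$ is $MF$. In other words, each $\C[V]^n$ is a $G'$-module without multiplicities.

$iii)$ $D(V)^{G'}=D(V)^H$.

These assertions hold whenever the connected center $C$ of $G$ acts on $V$ by scalars, and in particular whenever $V$ is irreducible.
\end{theorem}

\begin{proof}
Since $G=G'C$, simple $G$-modules remain simple under $G'$. If $C$ acts on $V$ by scalars, it does so on $\C[V]^n$. Then $G'$-isomorphic submodules of $\C[V]^n$ are $G$-isomorphic, and $ii)$ holds. We turn to the equivalence.

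$ii)\Rightarrow iii)$: By \eqref{eq-blocks} and Schur's lemma, it is enough to show that $M$ and $N$ are isomorphic under $H$ as soon as they are isomorphic under $G'$. By symmetry we may assume that $m=\deg N-\deg M\geq0$. Let $\varphi\in M$ and $\psi\in N$ be highest weight vectors for a Borel subgroup of $G'$. Then $\psi^{d_0}$ and $\Delta_0^m\varphi^{d_0}$ are highest weight vectors of the same weight and the same degree. By $ii)$ they are proportional. Counting the irreducible factor $\Delta_0$ on both sides gives $m=pd_0$ for an integer $p\geq0$. Now $N$ and $\Delta_0^pM$ are $G'$-isomorphic and have the same degree, so they are equal by $ii)$. Multiplication by $\Delta_0^p$ is the required $H$-isomorphism.

$iii)\Rightarrow i)$: By \eqref{eq-loc} we have $D(\cO)^{G'}=D(\cO)^H$. Hence $\cZ'=\cZ$, and Theorem \ref{th-H} applies.

$i)\Rightarrow ii)$: By Lemma \ref{lemma-span}, $D(V)^{G'}$ is the sum of the spaces $X^p\cZ'[E]$ and $\cZ'[E]Y^p$, on which $[E,\cdot\,]$ acts by $pd_0$ and $-pd_0$. So the centralizer of $E$ in $D(V)^{G'}$ is $\cZ'[E]$, which is commutative. This centralizer contains the $G'$-invariants of $\C[V]^nS^n(V)$. By fact $b)$, their restrictions to $\C[V]^n$ exhaust $\End_{G'}(\C[V]^n)$. The latter algebra is therefore commutative, which is $ii)$.
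\end{proof}

Condition $ii)$ does not follow from Definition \ref{def-qd1}.

\begin{example}\label{ex-counter}
Let $G=GL(2)\times GL(1)$ act on $V=\C^2\oplus\C^2$ by $(g,s).(v,w)=(gv,s^{-1}gw)$. This is the case $n=2$ of Example 2.3.5 of \cite{Ru}, and $G'=SL(2)$.

The polynomials of bidegree $(a,b)$ in $(v,w)$ form a $G$-module, and the center of $G$ acts by distinct characters for distinct bidegrees. By the Clebsch-Gordan formula, each of these modules is without multiplicities under $SL(2)$, and it contains the trivial module exactly when $a=b$. So $(G,V)$ is $MF$ and has a one dimensional quotient, with $\Delta_0=v_1w_2-v_2w_1$.

However $\C[V]^1$ consists of two copies of the same $G'$-module, so $ii)$ fails. The failure of $i)$ can also be seen directly. The operators
$$L=v_1\frac{\partial}{\partial w_1}+v_2\frac{\partial}{\partial w_2},\qquad L'=w_1\frac{\partial}{\partial v_1}+w_2\frac{\partial}{\partial v_2}$$
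are $G'$-invariant and commute with $E$. Under $i)$ they would lie in $\cZ'[E]$ and commute with each other. But $[L,L']v_1=v_1$.
\end{example}

\begin{rem}
$1)$ The step of \cite{Ru} which breaks down is Proposition 2.2.8. Its proof takes a rational relative invariant of a Borel subgroup of $G$, whose character is trivial on the maximal torus of $G'$, to be a relative invariant of $G$. This is correct for polynomials, but not for rational functions. In Example \ref{ex-counter}, with the upper triangular Borel subgroup, $v_2/w_2$ is a counterexample.

$2)$ The same failure occurs in the whole family $(GL(n)\times GL(n-1),\,M_{n,1}\oplus M_{n,n-1})$, $n\geq2$, of \cite{Ru}, Example 2.3.5. A representation is $MF$ if and only if a Borel subgroup has an open orbit in it \cite{VK}. Here a Borel subgroup of $G'\times\C^*$ has dimension $n^2-1$, while $\dim V=n^2$. So $ii)$ fails, and only the version for $H$ remains valid.
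\end{rem}

\end{document}
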